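# A short proof of Chentsov's theorem on arbitrary sample spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ay, Jost, Lê and Schwachhöfer classified the symmetric tensor fields of degree at most three that are invariant under sufficient statistics. We give a short proof that does not assume Chentsov's theorem for finite sample spaces. We evaluate the tensor on the centred indicators $1_{(0,s)}-s$. Swapping two adjacent intervals shows that the result is affine in each $s$ as long as the arguments keep their order. This forces the kernels $0$, $s(1-t)$ and $r(1-2s)(1-t)$, up to a constant. The last two are the kernels of the Fisher metric and the Amari–Chentsov tensor. The same argument shows that Chentsov's characterization of the Fisher metric already holds on sample spaces with at most four points, and that four is optimal.

## 1. Introduction

### The theorem

We use the definitions of [1]. A *$k$-integrable model* is a family of nonzero finite measures $p(x)=\bar p(x,\cdot)\mu$ on a measurable space $\Omega$, with positive densities, indexed by a Banach manifold $M$, such that:

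- $x\mapsto \bar p(x,\cdot)\in L^1(\mu)$ is continuous;
- for almost every $\omega$, the Gâteaux derivative $\ell_V(\omega)=\partial_V\log\bar p(x,\omega)$, called the *score*, exists, is continuous on $TM$ and is linear on each $T_xM$;
- for each continuous vector field $V$, the function $x\mapsto\|\ell_V\|_{L^k(p(x))}$ is finite and continuous.

The model is *statistical* if every $p(x)$ has mass one. As usual, manifolds are regular, so vector fields given in a chart can be cut off.

An *invariant field $T$ of degree $n$* assigns a covariant $n$-tensor field on $M$ to every $n$-integrable model, subject to three conditions.

**(L) Locality.** For every finite measure space $(\Omega,\mu)$ there is a continuous $n$-linear form $T_\mu$ on $L^n(\mu)$, and on every model
$$T(V_1,\dots,V_n)=T_{p(x)}(\ell_{V_1},\dots,\ell_{V_n}).$$

**(C) Continuity.** $T(V_1,\dots,V_n)$ is continuous on $M$ for continuous vector fields $V_i$.

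**(S) Invariance.** The models $p$ and $\kappa_*p$ receive the same tensor field whenever the statistic $\kappa:\Omega\to\Omega'$ is *sufficient*. This means that, for each $x$, we have $\bar p(x,\omega)=\sigma(x,\kappa(\omega))\tau(\omega)$ almost everywhere, with $\sigma(x,\cdot)$ and $\tau$ integrable.

Write $A$, $g$ (the Fisher form) and $C$ (the Amari–Chentsov tensor) for the symmetric forms of degrees $1,2,3$ with diagonal values
$$A_\mu(f)=\int f\,d\mu,\qquad g_\mu(f,f)=\int f^2\,d\mu,\qquad C_\mu(f,f,f)=\int f^3\,d\mu .$$
Products of these forms are symmetric products.

**Theorem 1** ([1, Main Theorem 2.10]). *Let $T$ be a symmetric invariant field of degree $n\le3$. There are continuous functions $\alpha,\beta,\gamma:(0,\infty)\to\mathbb R$ such that, for every measure $\mu$ of finite mass $m>0$,*
$$
T_\mu=\begin{cases}
\alpha(m)A_\mu & (n=1),\\
\alpha(m)g_\mu+\beta(m)A_\mu^2 & (n=2),\\
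\alpha(m)C_\mu+\big(\beta(m)A_\mu\big)^3+\gamma(m)A_\mu\, g_\mu & (n=3).
\end{cases}
$$
*On a model, $A(V)=\partial_V\big(p(x)(\Omega)\big)$. In particular, on statistical models $T$ is respectively zero, a constant multiple of $g$, or a constant multiple of $C$. Conversely, each formula above defines an invariant field.*

In [1] the domain of the coefficient functions is written as $\mathbb R$. It must be read as the set $(0,\infty)$ of possible masses: $A_\mu/m$ is an invariant field, and $1/m$ does not extend continuously to $0$. At the zero measure there is nothing to prove, since $L^n(0)=\{0\}$.

### Previous proofs

Chentsov [5] treated probability measures on finite sets. Campbell [4] extended the quadratic case to finite measures on finite sets. The standard argument, of which [7, 9] give modern accounts, has four stages:

1. Determine the permutation-invariant tensors at the uniform distribution on $N$ points.
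2. Compare the resulting constants for different $N$.
3. Reach each rational distribution by splitting it into a uniform one.
4. Pass to the limit.

The proof in [1] quotes Chentsov's classification in each degree, extends it to finite measures by an orthogonal decomposition, and transfers it to general $\Omega$ by step functions. Schwachhöfer, Ay, Jost and Lê [11] (see also [2]) later gave a complete proof for all degrees, in a somewhat different framework. It follows the same four stages, with an induction over set partitions.

There are other routes under different hypotheses. Bauer, Bruveris and Michor [3] treat diffeomorphism-invariant metrics on smooth densities, using Moser's theorem and the Schwartz kernel theorem. Dowty [6] treats exponential families, using the central limit theorem and an axiom on independent repetitions.

In Banach space theory, Nemirovskii and Semenov [10] and González, Gonzalo and Jaramillo [8] showed that continuous rearrangement-invariant polynomials on $L^q[0,1]$ are polynomials in the moments. That theorem would imply Proposition 2 below. Its usual proof again passes through permutation invariants on uniform partitions of growing size.

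We use none of these results.

### What is new

The contribution is the proof. One identity, (2) below, replaces the four stages and handles all three degrees. We do not classify permutation-invariant tensors, compare sample sizes, approximate by rational distributions, or induct over partitions. The swap behind (2) is an elementary counterpart of step (4) in [3]. The new point is to apply it to *nested centred indicators*, where it determines the whole tensor at once.

The proof also gives two refinements.

- Condition (C) is needed only for the continuity of $\alpha,\beta,\gamma$, and only on a two-point sample space.
- The finite theorem in degree $n\le 3$ needs only sample spaces with at most $n+2$ points (Corollary 3), whereas the standard argument needs arbitrarily large ones. To my knowledge this is new.

Sections 2 and 3 contain the whole classification. Section 4 checks the routine assertions about $A$, $g$ and $C$. Section 5 is not needed for Theorem 1. Degrees above three are not considered.

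## 2. Forms that depend only on the joint law

Let $L^q_0(\mu)$ be the space of *centred* functions in $L^q(\mu)$, those with integral zero. The *joint law* of $f_1,\dots,f_n$ is the measure $(f_1,\dots,f_n)_*\mu$ on $\mathbb R^n$.

**Proposition 2.** *Fix $m>0$, $1\le q<\infty$ and $n\in\{1,2,3\}$. For each measure space $(\Omega,\mu)$ of mass $m$, let $T_\mu$ be a continuous symmetric $n$-linear form on $L^q_0(\mu)$. Suppose that, for simple functions, $T_\mu(f_1,\dots,f_n)$ depends only on their joint law. Then there is a constant $c$, independent of $(\Omega,\mu)$, such that*
$$T_\mu(f_1,\dots,f_n)=c\int f_1\cdots f_n\,d\mu. \tag{1}$$

For $n=1$ this says that $T_\mu=0$.

*Proof.* Let $\lambda$ be $m$ times Lebesgue measure on $(0,1)$. For parameters in $[0,1]$ put
$$b_s=1_{(0,s)}-s,\qquad K(s_1,\dots,s_n)=T_\lambda(b_{s_1},\dots,b_{s_n}).$$

**Reduction.** By density it suffices to prove (1) for centred simple functions. Laying their common level sets end to end gives step functions on $(0,1)$ with the same joint law. Centred step functions are linear combinations of the $b_s$. So it suffices to prove (1) for $\mu=\lambda$ and $f_i=b_{s_i}$.

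The function $K$ is continuous, because $s\mapsto b_s\in L^q$ is continuous. It vanishes when some $s_i$ is $0$ or $1$, because $b_0=b_1=0$.

**The swap.** *As a function $k(x)$ of one variable, $K$ is affine on every closed interval $I$ whose interior contains none of the other variables.*

Let $x\pm h\in I$. Exchanging the intervals $(x-h,x)$ and $(x,x+h)$ preserves $\lambda$. It fixes the other arguments $b_{s_j}$, which are constant inside $I$, and it turns $b_x-b_{x-h}$ into $b_{x+h}-b_x$. The joint law is unchanged, so
$$k(x)-k(x-h)=k(x+h)-k(x). \tag{2}$$
A continuous solution of (2) is affine. Indeed, subtract the chord, so that $k$ vanishes at both ends of $I$. If $k\not\equiv0$, then (2) fails at the leftmost maximum point of $|k|$.

**The kernels.** Put $\varphi(s)=K(s,\dots,s)/(s(1-s))$ and let $0<r\le s\le t<1$.

*Degree 1.* $K$ is affine and vanishes at $0$ and $1$, so $K=0$.

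*Degree 2.* Move the first variable in $[0,t]$, or the second in $[s,1]$:
$$K(s,t)=\frac st K(t,t)=s(1-t)\varphi(t),\qquad K(s,t)=\frac{1-t}{1-s}K(s,s)=s(1-t)\varphi(s).$$
So $\varphi$ is constant, and $K(s,t)$ is a constant multiple of
$$s(1-t)=\int_0^1 b_sb_t .$$

*Degree 3.* Move the first variable in $[0,s]$ and then the third in $[s,1]$:
$$K(r,s,t)=\frac rs\cdot\frac{1-t}{1-s}\,K(s,s,s)=r(1-t)\varphi(s).$$
Moving the middle variable shows that $\varphi$ is affine on every $[r,t]$, hence on $(0,1)$. Since $b_{1/2}$ and $-b_{1/2}$ have the same law and the degree is odd, $\varphi(1/2)=0$. So $K(r,s,t)$ is a constant multiple of
$$r(1-2s)(1-t)=r-2rs-rt+2rst=\int_0^1 b_rb_sb_t. \qquad\blacksquare$$

## 3. The classification

Let $T$ be as in Theorem 1.

**Step 1: only the joint law matters.** Let $f=(f_1,\dots,f_n):\Omega\to\mathbb R^n$ be simple, with law $\nu=f_*\mu$. After a change on a null set, $f$ maps onto the finite set $S=\operatorname{supp}\nu$. For $x$ in a small ball about $0\in\mathbb R^n$, put
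$$p(x)=(1+x\cdot f)\,\mu .$$
The density takes finitely many values, each a smooth positive function of $x$, so this model is $k$-integrable for every $k$. Its scores at $0$ in the coordinate directions are $f_1,\dots,f_n$. In particular, $T_\mu$ is symmetric on simple functions, and hence on $L^n(\mu)$.

The statistic $f:\Omega\to S$ is sufficient. The image model is $(1+x\cdot y)\,\nu(dy)$, whose scores at $0$ are the coordinate functions $y_1,\dots,y_n$. By (L) and (S),
$$T_\mu(f_1,\dots,f_n)=T_\nu(y_1,\dots,y_n),$$
which depends only on $\nu$.

**Step 2: split off the mean.** For $1\le j\le n$, apply Proposition 2, with $q=n$, to the $j$-linear forms $T_\mu(f_1,\dots,f_j,1,\dots,1)$. For centred $u$ it gives
$$T_\mu(\underbrace{u,\dots,u}_{j},1,\dots,1)=a_j(m)\int u^j\,d\mu. \tag{3}$$
The term with $j=1$ is zero. Formula (3) also holds for $j=0$, because $T_\mu(1,\dots,1)$ depends only on $m$ by Step 1.

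Given $f\in L^n(\mu)$, abbreviate its moments of order at most $n$ by $A,g,C$, and write $f=u+A/m$. Then $u$ is centred, and
$$\int u^2d\mu=g-\frac{A^2}{m},\qquad \int u^3d\mu=C-\frac{3Ag}{m}+\frac{2A^3}{m^2}.$$
The binomial formula and (3) give
$$
T_\mu(f,\dots,f)=\begin{cases}
a_0A & (n=1),\\[4pt]
a_2\,g+\dfrac{a_0-a_2}{m}A^2 & (n=2),\\[8pt]
a_3\,C+\dfrac{a_0-3a_2+2a_3}{m^2}A^3+\dfrac{3(a_2-a_3)}{m}Ag & (n=3).
\end{cases}
$$
A symmetric form is determined by its diagonal, so these are the formulas of Theorem 1. For $n=3$, take $\beta$ to be the real cube root of the coefficient of $A^3$.

**Step 3: the coefficients are continuous.** On two points, take the model $p(x)=(e^{x_1},e^{x_2})$, $x\in\mathbb R^2$. The constant vector fields $(2,-1)$ and $(1,1)$ have scores $u=(2,-1)$ and $1$. At $p(x)=(m/3,2m/3)$ the function $u$ is centred, and $\int u^j\,dp(x)$ equals $m,2m,2m$ for $j=0,2,3$. The left side of (3) is continuous in $m$ by (C). Hence so are the coefficients $a_j$ that occur above. $\blacksquare$

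**Remark.** The same proof covers fields given only on statistical models (compare [1, Remark 3.23]). If $\mu$ is a probability measure and the $f_i$ are centred, both models in Step 1 are statistical. Proposition 2 then gives $T=0$, $cg$ or $cC$ directly, without (C).

## 4. The remaining assertions of Theorem 1

It remains to check three standard facts about the explicit tensors. Let $p$ be an $n$-integrable model. Its mass $m(x)=p(x)(\Omega)$ is continuous by definition.

**Continuity.** We use Riesz's convergence theorem: in $L^n$, $1\le n<\infty$, convergence almost everywhere together with convergence of the norms implies convergence in norm. By the definition of a model, it shows that $\bar p^{1/n}$ and $\ell_V\bar p^{1/n}$ are continuous maps $M\to L^n(\mu)$ for each continuous vector field $V$. By Hölder's inequality, for $j\le n$ the function
$$\int \ell_{V_1}\cdots\ell_{V_j}\,dp(x)=\int\big(\bar p^{1/n}\big)^{n-j}\prod_{i=1}^j\big(\ell_{V_i}\bar p^{1/n}\big)\,d\mu$$
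is continuous. So the fields listed in Theorem 1 satisfy (C). They satisfy (L), again by Hölder's inequality.

**The derivative of the mass.** Extend $V\in T_xM$ to a continuous vector field that is constant in a chart near $x$. For small $h$,
$$m(x+hV)-m(x)=\int_\Omega\int_0^h(\ell_V\bar p)(x+rV,\omega)\,dr\,d\mu=\int_0^h A(V)_{x+rV}\,dr .$$
Fubini's theorem applies because $\int|\ell_V|\,dp$ is bounded along the segment, by Hölder's inequality. The last integrand is continuous, so $\partial_Vm=A(V)$. On a statistical model $m=1$, and hence $A=0$.

**Invariance.** Let $\kappa$ be sufficient, fix $x_0$, and put $\rho_x=\sigma(x,\cdot)/\sigma(x_0,\cdot)$. The denominator is nonzero almost everywhere because the densities are positive. Then
$$p(x)=(\rho_x\circ\kappa)\,p(x_0),\qquad\text{and so}\qquad \kappa_*p(x)=\rho_x\,\kappa_*p(x_0).$$
Take logarithms of the densities and form difference quotients along the sequence $x_0+V/i$ in a chart. This shows that the score of $p$ equals, almost everywhere, the score of $\kappa_*p$ composed with $\kappa$. By change of variables, $m,A,g,C$ agree on the two models. This proves (S) and completes the proof of Theorem 1. $\blacksquare$

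## 5. Four points suffice

The proof of Proposition 2 also gives Chentsov's finite theorem, with a bound on the size of the sample spaces.

**Corollary 3.** *Let $n\in\{1,2,3\}$, $N\ge n+2$ and $m>0$. For each strictly positive measure $\mu$ of mass $m$ on a set with at most $N$ points, let $T_\mu$ be a symmetric $n$-linear form on centred functions. Assume that $T_\mu(f_1,\dots,f_n)$ is continuous in $(\mu,f_1,\dots,f_n)$, and that*
$$T_\mu(f_1\circ\kappa,\dots,f_n\circ\kappa)=T_{\kappa_*\mu}(f_1,\dots,f_n) \tag{4}$$
*for every surjection $\kappa$ between such sets. Then (1) holds. For $n=2$ the bound $N\ge4$ is optimal, even for smooth Riemannian metrics.*

Condition (4) is Chentsov's invariance under congruent Markov embeddings, written in terms of scores.

*Proof.* Taking for $\kappa$ the tuple of arguments itself, we see from (4) that $T$ depends only on the joint law. Suppose that $n$ centred step functions on $(0,1)$ are constant on the cells of one partition into at most $N$ intervals. Define $T_\lambda$ on them by passing to the finite space of cells. The value is independent of the partition, and it is multilinear for each fixed partition.

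Now repeat the proof of Proposition 2. The reduction uses a single partition with at most $N$ cells. Each side of (2) involves at most $n+1$ cut points, hence at most $n+2$ cells, so (2) holds. For $x$ in the interior of $I$, the cells defining $k(x)$ have positive masses, and these masses and the values of the arguments vary continuously. So $k$ is continuous, and therefore affine, on the interior of $I$. Identity (2) extends the affine formula to the endpoints. The computation of the kernels is unchanged.

For optimality, let $N=3$ and $m=1$. For each subset $E$ put $u_E=1_E-\mu(E)$, and require
$$T_\mu(u_E,u_E)=\big(\mu(E)(1-\mu(E))\big)^2 .$$
Complementary sets give the same condition. On two points this prescribes a quadratic form on a line. On three points it prescribes the values of a quadratic form at three pairwise independent vectors in a plane. So it defines a unique smooth field, which satisfies (4) because $u_E\circ\kappa=u_{\kappa^{-1}E}$.

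On three points with masses $p_1,p_2,p_3$, the vectors $u_{\{i\}}$ sum to zero. Their prescribed lengths satisfy the strict triangle inequalities, since
$$p_1(1-p_1)+p_2(1-p_2)-p_3(1-p_3)=2p_1p_2>0,$$
and likewise after permuting indices. Hence $T$ is positive definite. It is not a constant multiple of the Fisher metric, whose value at $(u_E,u_E)$ is $\mu(E)(1-\mu(E))$. $\blacksquare$

Corollary 3, applied for every $N$ and combined with Step 1 and density, can replace Proposition 2 in Step 2. Thus Theorem 1 also holds for fields given on any class of sample spaces that contains the finite ones.
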